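\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MALLinf}{\mu\mathrm{MALL}^{\infty}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pole}{\mathord{\perp\!\!\!\perp}}
\newcommand{\Search}{\mathbf{Search}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\wake}{\mathsf{wake}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\Split}{\mathit{Split}}
\newcommand{\Sleep}{\mathit{Sleep}}

\title{Non-wellfounded proofs of linear logic and analytic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of provability in $\MALLinf$, the non-wellfounded proof
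system for propositional linear logic with least and greatest fixed points. We study
the interaction between a program and an alternating parity
automaton whose copies are counted with their multiplicities. We observe that one fixed
automaton of this kind can test whether a linear order is ill-founded. It follows that
provability is many-one equivalent to the existence of a winning strategy in an analytic
game. The problem is $\Pi^1_2$-hard, whereas the known lower bounds were at the first level
of the analytical hierarchy. It is $\Pi^1_2$-complete if and only if $0^\sharp$ exists,
and it is $\Sigma^1_3$-complete if $V=L$. We also show that validity in phase semantics is
$\Pi^1_2$-complete, and that $\MALLinf$ is complete for this semantics if and only if
$0^\sharp$ exists.
\end{abstract}

\section{Introduction}

Since the work of Niwi\'nski and Walukiewicz on the modal $\mu$-calculus~\cite{NW}, it has
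been customary to replace induction rules by infinite derivations in which fixed points
are simply unfolded. Soundness comes from a global condition: along every infinite branch,
one should be able to follow a \emph{thread} of formulas satisfying a parity condition.
Baelde, Doumane and Saurin~\cite{BDS} brought this method to linear logic with the system
$\MALLinf$. For instance, the sequent
\[
\vdash\ \nu X.\,X\parr X
\]
has a proof with a single branch, on which the formula is split into more and more copies.
In classical logic these copies may be merged, and proof search is a finite game. In linear
logic they must be kept apart, and the only evident bound on provability is the one given
by its definition,
\[
\exists\,\text{derivation}\quad\forall\,\text{branch}\quad\exists\,\text{thread},
\]
which is $\Sigma^1_3$. Das, De and Saurin proved that the problem is
undecidable~\cite{DDS22}, and then that it is hard for the first level of the analytical
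hierarchy~\cite{DDS23}. They also noted that analytic determinacy lowers the upper bound
to $\Pi^1_2$. The exact complexity was left open.

The difficulty lies in the last quantifier. To exploit it, one would like to arrange the
threads of a branch in the shape of a prescribed tree, and to ask whether this tree is
ill-founded. But a cut-free derivation contains finitely many distinct formulas, and their
copies have no names. Nothing in the sequent can tell the prover which copy to unfold.

Our approach has an analogue in higher-order model-checking. Grellois and
Melli\`es~\cite{GM} view an alternating parity automaton as a \emph{counter-program} of
linear logic, interacting with the program that generates its input. The states in which
the automaton explores a subtree then form a multiset, and acceptance becomes the existence
of a winning infinite derivation. Our sequents have a similar division,
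\[
\vdash\ \underbrace{M}_{\text{program}}\ ,\ \underbrace{T}_{\text{automaton}}
\]
and we let the program make use of the multiplicities. The copies of $T$, which we call
\emph{tokens}, cannot be addressed, but they can be counted. The program may thus demand
that the prover present $k$ distinct tokens, among which her opponent selects one to be
duplicated. Suppose that tokens are linearly ordered, that the prover prefers small ones,
and that the opponent prefers large ones. The selected token is then
\[
\min_{|S|=k}\ \max S\quad=\quad\text{the $k$-th smallest token}.
\]
So the conflict between the two players supplies the missing addresses. This is enough to
build any countable linear order with a greatest element, by successive insertions, and to
test it for ill-foundedness. Multiplicities are essential here, since an ordinary parity
automaton on words recognizes a Borel set. We are led to the following correspondence,
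where player~I is the one whose objective is analytic:
\begin{center}
\begin{tabular}{ccc}
proofs of $\vdash M,T$ & $\leftrightarrow$ & winning strategies of player I\\
phase countermodels of $\vdash M,T$ & $\leftrightarrow$ & winning strategies of player II
\end{tabular}
\end{center}

\subsubsection*{Description of the paper}
We recall the proof system in \S\ref{sec:proofs}, and we show that phase countermodels
exist exactly when the opponent wins the proof search. The automaton $T$ is introduced in
\S\ref{sec:automaton}. The main contribution is the correspondence above, established in
\S\ref{sec:games} for every analytic game. We deduce in \S\ref{sec:together} the
complexity of provability and of validity, and the set-theoretic strength of the
completeness theorem. The proofs not given in the text are in the appendices. We work in
ZFC. All classes $\Sigma^1_n$ and $\Pi^1_n$ are lightface, and hardness refers to
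computable many-one reductions.

\section{The game-theoretic reading of non-wellfounded proofs}\label{sec:proofs}

\subsection{Derivations, threads and colors}

Formulas are generated by the grammar
\[
A ::= a \mid a^\perp \mid 1 \mid \bot \mid 0 \mid \top \mid A\otimes A \mid A\parr A
\mid A\oplus A \mid A\with A \mid X \mid \mu X.A \mid \nu X.A .
\]
A sequent is a finite multiset of closed formulas, whose occurrences are kept distinct.
A derivation is a possibly infinite tree built with the following rules, where
$\sigma\in\{\mu,\nu\}$:
\begin{gather*}
\frac{}{\vdash a^\perp,a}\qquad
\frac{}{\vdash 1}\qquad
\frac{}{\vdash\Delta,\top}\qquad
\frac{\vdash\Delta}{\vdash\Delta,\bot}\qquad
\frac{\vdash\Delta,A\quad\vdash\Delta',B}{\vdash\Delta,\Delta',A\otimes B}\\[1ex]
\frac{\vdash\Delta,A,B}{\vdash\Delta,A\parr B}\qquad
\frac{\vdash\Delta,A_i}{\vdash\Delta,A_1\oplus A_2}\qquad
\frac{\vdash\Delta,A\quad\vdash\Delta,B}{\vdash\Delta,A\with B}\qquad
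\frac{\vdash\Delta,A[\sigma X.A/X]}{\vdash\Delta,\sigma X.A}
\end{gather*}
Each occurrence in a premise comes from a unique occurrence in the conclusion. A
\emph{thread} of an infinite branch chooses an occurrence in each sequent, each coming from
the previous one.

Fix a conclusion $\Gamma$ whose bound variables are pairwise distinct, and write $B_X$ for
the body of the binder of $X$. Every occurrence in a derivation of $\Gamma$ sits at a node
of the syntax forest of $\Gamma$. The rule for a connective moves its principal occurrence
from a node to its children. The last rule moves it from the binder of $X$, or from a leaf
$X$, to the node $B_X$. We then say that it \emph{unfolds} $X$. We give the variables
distinct colors $\Omega(X)\in\mathbb N$, even for $\nu$ and odd for $\mu$, in such a way
that outer binders have greater colors.

A thread is \emph{winning} when it unfolds some variable infinitely often, and the greatest
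color of such a variable is even. This is the usual parity formulation of the validity
criterion of~\cite{BDS}. A \emph{proof} is a derivation in which every infinite branch has
a winning thread. By cut elimination~\cite{BDS,Saurin} and expansion of identities, adding
the cut rule and the axioms $\vdash A^\perp,A$ does not change the provable sequents. Our
results thus apply to that presentation as well.

In the game $\Search(\Gamma)$, which starts from $\Gamma$, Eve chooses a rule instance
concluding the current sequent, and Adam chooses one of its premises. A player who cannot
move loses. An infinite play is won by Eve when it has a winning thread, and by Adam
otherwise. A proof of $\Gamma$ is the same thing as a winning strategy for Eve.

\subsection{From phase models to counter-strategies, and back}

A \emph{phase space}~\cite{Girard} is a commutative monoid $(\mathcal M,\cdot,e)$ with a
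subset $\pole$. For $U\subseteq\mathcal M$ one writes
$U^\perp=\{m\mid mU\subseteq\pole\}$. The sets of the form $U^\perp$ are called
\emph{facts}. They are closed under arbitrary intersections, and hence form a complete
lattice. A \emph{phase model} assigns a fact $\sem a$ to each atom, and interprets formulas
by
\[
\begin{array}{lll}
\sem{A\otimes B}=(\sem A\,\sem B)^{\perp\perp} & \sem1=\{e\}^{\perp\perp}
  & \sem{a^\perp}=\sem a^\perp\\
\sem{A\parr B}=(\sem A^\perp\sem B^\perp)^{\perp} & \sem\bot=\pole\\
\sem{A\oplus B}=(\sem A\cup\sem B)^{\perp\perp}\quad & \sem0=\emptyset^{\perp\perp}\quad\\
\sem{A\with B}=\sem A\cap\sem B & \sem\top=\mathcal M
\end{array}
\]
with $\mu$ and $\nu$ read as least and greatest fixed points in the lattice of all facts.
A list of facts $F_1,\dots,F_n$ \emph{holds} when
$F_1^\perp\cdots F_n^\perp\subseteq\pole$. A \emph{countermodel} of $\Gamma$ is a phase
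model in which its interpretation does not hold, and $\Gamma$ is \emph{valid} when it has
no countermodel. Countermodels play for Adam the role that proofs play for Eve:

\begin{theorem}\label{th:dual}
A sequent $\Gamma$ has a countermodel if and only if Adam has a winning strategy in
$\Search(\Gamma)$.
\end{theorem}

The proof is given in Appendix~\ref{app:dual}. Since the two players cannot both have a
winning strategy, every provable sequent is valid. The converse holds precisely when all
the games $\Search(\Gamma)$ are determined.

\section{A parity automaton with multiplicities}\label{sec:automaton}

\subsection{Processes and direct plays}

Our programs and our automaton belong to the fragment of \emph{processes}:
\[
P ::= a \mid 1 \mid \bot \mid a^\perp\otimes P \mid P\parr P \mid P\oplus P
\mid P\with P \mid X \mid \mu X.P \mid \nu X.P .
\]
One should read an atom as a message, $a\parr P$ as sending it, and $a^\perp\otimes P$ as
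receiving it. The connective $\oplus$ is a choice of Eve, and $\with$ is a choice of Adam.
This reading is exact when every tensor rule has the form
\[
\frac{\vdash a^\perp,a\qquad\vdash\Delta,P}{\vdash\Delta,\,a,\,a^\perp\otimes P}
\]
We call a play, or a strategy of Eve, \emph{direct} when all its tensor rules have this
form. Eve wins at once on the left premise, so we may suppose that Adam always takes the
right one. The next lemma, proved in Appendix~\ref{app:direct}, allows us to consider
direct plays only.

\begin{lemma}\label{lem:direct}
Let $\Gamma$ be a sequent of processes.
\begin{enumerate}
\item[(a)] If $\Gamma$ is provable, then Eve has a direct winning strategy.
\item[(b)] If Adam has a strategy which wins every direct play, then $\Gamma$ has a
countermodel.
\end{enumerate}
\end{lemma}

\subsection{Tokens}

The automaton is the following process, where $\call,\yes,\no,\wake,\ok$ are atoms:
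\begin{equation}\label{eq:T}
\begin{array}{rcl}
T &=& \nu X.\,\mu Y.\ \bot\oplus\big(\call^\perp\otimes(\Split\with\Sleep)\big)\\[.5ex]
\Split &=& \yes\parr(Y\parr X)\\[.5ex]
\Sleep &=& \no\parr\big(\bot\oplus(\wake^\perp\otimes(\ok\parr Y))\big).
\end{array}
\end{equation}
A \emph{token} is a running copy of $T$. It is idle until it receives a $\call$, and Adam
then has two options. With $\Split$, the token answers $\yes$, becomes idle again through
$Y$, and gives birth through $X$ to a new token, its \emph{child}. With $\Sleep$, it
answers $\no$ and cannot be called again before it has received $\wake$ and answered $\ok$.
Eve may erase an idle or sleeping token by choosing $\bot$.

The tokens of a play form a \emph{family tree}. A thread inside $T$ reaches the leaf $X$
exactly when it passes from a parent to a child. Hence $T$ has a winning thread if and only
if the family tree has an infinite branch.

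\subsection{Insertion sequences}

An \emph{insertion sequence} is a sequence $k=(k_n)_{n\geq1}$ with $1\leq k_n\leq n$. It
defines the linear order $<^k$ on $\mathbb N$ in which $n$ is the $k_n$-th smallest element
of $\{0,\dots,n\}$. Every linear order on $\mathbb N$ with greatest element $0$ arises in
this way.

When Eve presents her $k_n$ smallest tokens, Adam need not select the largest of them, and
he may deviate infinitely often. The following lemma shows that this never helps him.

\begin{lemma}\label{lem:insertion}
Let $j$ and $k$ be insertion sequences with $j_n\leq k_n$ for all $n$. If $<^j$ is a
well-order, then so is $<^k$.
\end{lemma}

\begin{proof}
Let $f_n$ be the isomorphism from $(\{0,\dots,n\},<^k)$ to $(\{0,\dots,n\},<^j)$. Take
$m<n$, and let $r$ be its rank in $(\{0,\dots,n-1\},<^k)$. If $r\geq k_n$, then inserting
$n$ moves both $m$ and $f_{n-1}(m)$ to rank $r+1$ in their respective orders, so
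$f_n(m)=f_{n-1}(m)$. If $r<k_n$, then $m$ keeps rank $r$ while $f_{n-1}(m)$ gets rank $r$
or $r+1$, so $f_n(m)\leq^j f_{n-1}(m)$.

The sequence $(f_n(m))_{n\geq m}$ is therefore non-increasing in a well-order, and it is
eventually equal to some $f(m)$. As every $f_n$ is strictly increasing, so is $f$. Thus
$<^k$ embeds in $<^j$.
\end{proof}

\section{A linear account of analytic games}\label{sec:games}

\subsection{Analytic games}

An \emph{analytic game} $G$ is given by a code of a $\Sigma^1_1$ set
$W\subseteq\{0,1\}^\omega$. Players I and II alternately choose bits, and I wins when the
resulting sequence $x$ belongs to $W$. Games with moves in $\mathbb N$ and a $\Sigma^1_1$
payoff are effectively reduced to this form by writing the moves in unary. The bits of the
waiting player are ignored, and a player who never finishes a move loses.

We use the classical Kleene--Brouwer normal form, recalled in Appendix~\ref{app:sets}. From
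the code of $W$ one obtains a total computable function $k$, which maps each word of $2n$
bits ($n\geq1$) into $\{1,\dots,n\}$, and such that
\begin{equation}\label{eq:KB}
x\in W\quad\iff\quad <_x\ \text{ is not a well-order}.
\end{equation}
Here $<_x$ is the order defined by the insertion sequence $k_n=k(x_1\cdots x_{2n})$.

\subsection{The program associated with a game}

A \emph{program} is a finite system of equations $q=P_q$, where the control states $q$ are
variables and the $P_q$ are processes without binders. It is turned into a closed process
by expanding the equations from the initial state, and by binding each state with $\mu$ the
first time it is met on a path. No thread of this process is winning.

Programs can handle counters, by the method of~\cite{LMSS}. The value of a counter $z$ is
the number of copies of an atom $z$ in the sequent. An increment is written $z\parr q$. The
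instruction ``decrement $z$ and go to $q$, or go to $q'$ if $z=0$'' is written
\[
(z^\perp\otimes q)\oplus(q'\with K_z)
\qquad\text{where}\qquad
K_z\ =\ 1\oplus\bigoplus_{z'\neq z}(z'^{\perp}\otimes K_z)
\]
and $z'$ ranges over the counters. Eve claims that $z=0$ by taking the right summand, and
Adam may \emph{challenge} her by taking $K_z$. The state $K$ is defined like $K_z$, with
the sum ranging over all the counters.

Counter machines compute all total computable functions~\cite{Minsky}. So we can construct
from $G$ a program $M_G$ which performs the following round for $n=1,2,\dots$
\begin{enumerate}
\item Let Eve choose a bit with $\oplus$, and then Adam a bit with $\with$. Append them to
the word $u$ of bits chosen so far, which is stored in a counter. Compute $k_n=k(u)$.
\item Send $\call$ and wait for the answer with an instruction
$(\yes^\perp\otimes q)\oplus(\no^\perp\otimes q')$. On $\yes$, go to step~3. On $\no$,
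repeat step~2, except that after the $k_n$-th $\no$ of this round the program goes to $K$.
\item Send $\wake$ and receive $\ok$, once for each $\no$ received in this round.
\end{enumerate}
The sequent associated with $G$ is $\Gamma_G=M_G,T$. It contains a single binder $\nu$.

Consider any direct play from $\Gamma_G$. After sending $\call$ or $\wake$, the program is
blocked until it gets an answer, and an answer can only come from a token which has
consumed that message. In particular no $\wake$ is available during step~2, so
\emph{the tokens called in one round are pairwise distinct}. At most one token is born in
each round, and exactly one in each completed round. We name the initial token $0$, and the
token born in round $n$ we name $n$. A play with infinitely many rounds defines a sequence
$x$ of bits, its \emph{outcome}.

\subsection{Soundness and completeness of the encoding}

A \emph{policy} for a player prescribes all the moves of that player, except for the choice
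of the bits in step~1.

\begin{lemma}\label{lem:eve}
Eve has a policy such that every play following it either is finite and won by Eve, or has
an outcome $x$. In the second case, Eve wins if $x\in W$.
\end{lemma}

\begin{proof}
Eve plays directly. She decomposes every token up to its next $\oplus$, makes only true
claims about counters, and lets the program receive whichever answer is present. If Adam
challenges her, or if the program reaches $K$, she erases all the tokens, empties the
counters, and wins with $\vdash1$. Otherwise she erases no token.

She also maintains a linear order on tokens, by inserting each newborn token immediately
below its parent. At the start of round $n$, the tokens $0,\dots,n-1$ are all idle. She
delivers the successive calls to the $k_n$ smallest of them, and in step~3 she wakes those
which were put to sleep.

Unless she wins in finite time, the play has an outcome $x$. The parent of $n$ has some
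rank $j_n\leq k_n$ among $0,\dots,n-1$, and $n$ is inserted at this rank. So her order is
$<^j$. If $x\in W$, then $<^j$ is not a well-order, by~\eqref{eq:KB} and
Lemma~\ref{lem:insertion}. Now $<^j$ is the Kleene--Brouwer order of the family tree, with
siblings ordered by birth: in that order too, a new youngest child comes immediately below
its parent. The family tree thus has an infinite branch, which yields a winning thread.
\end{proof}

\begin{lemma}\label{lem:adam}
Adam has a policy such that every direct play which follows it and is won by Eve has an
outcome $x\in W$.
\end{lemma}

\begin{proof}
Adam challenges exactly the false claims about counters. As long as there is no challenge,
the program therefore computes $k_n$ correctly. In round $n$, the bits chosen so far
determine the restriction of $<_x$ to $\{0,\dots,n\}$. When a token $m$ is called, Adam
chooses $\Split$ if $n<_x m$, and $\Sleep$ otherwise. Only $k_n-1$ of the tokens
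$0,\dots,n-1$ are below $n$, and the called tokens are distinct. So the program never
reaches $K$.

Suppose that Eve wins. The play cannot end with $\vdash1$, because $1$ is only reached
through a state $K_z$, in the presence of an atom $z$ which nothing can consume any more.
Hence there is a winning thread. It lies in $T$, so the family tree has an infinite branch
$m_0,m_1,\dots$ There are then infinitely many rounds, and the outcome $x$ satisfies
$m_{i+1}<_x m_i$ for all $i$. By~\eqref{eq:KB}, $x\in W$.
\end{proof}

We can now state the correspondence announced in the introduction. No determinacy
hypothesis is involved.

\begin{theorem}\label{th:encoding}
For every analytic game $G$, the sequent $\Gamma_G$ is provable if and only if player~I has
a winning strategy in $G$. It has a countermodel if and only if player~II has a winning
strategy in $G$.
\end{theorem}

\begin{proof}
If I has a winning strategy, Eve uses it to choose her bits and otherwise follows her
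policy. She wins by Lemma~\ref{lem:eve}. Conversely, if $\Gamma_G$ is provable, Eve has a
direct winning strategy by Lemma~\ref{lem:direct}(a). Player~I runs it against Adam's
policy, supplies the bits of II as those of Adam, and copies the bits of Eve. By
Lemma~\ref{lem:adam}, the next bit always comes after finitely many moves, and the outcome
lies in $W$.

If II has a winning strategy, Adam uses it to choose his bits and otherwise follows his
policy. He wins every direct play by Lemma~\ref{lem:adam}, and Lemma~\ref{lem:direct}(b)
gives a countermodel. Conversely, a countermodel gives Adam a winning strategy by
Theorem~\ref{th:dual}. Player~II runs it against Eve's policy, supplies the bits of I as
those of Eve, and copies the bits of Adam. By Lemma~\ref{lem:eve}, the play has an outcome,
which lies outside $W$.
\end{proof}

\section{Putting the pieces together: complexity and completeness}\label{sec:together}

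Write $\Win$ for the set of codes of analytic games in which player~I has a winning
strategy. The game $\Search(\Gamma)$ is itself analytic, uniformly in $\Gamma$, with Eve as
player~I. Indeed its moves are finite objects, their legality is decidable, and the
existence of a winning thread is $\Sigma^1_1$. It remains to locate $\Win$, and this
depends on the following classical result.

\begin{theorem}[Martin~\cite{Martin70}, Harrington~\cite{Harrington}]\label{th:MH}
Every game with a lightface $\Sigma^1_1$ payoff is determined if and only if $0^\sharp$
exists.
\end{theorem}

Recall that $0^\sharp$ exists if there is a measurable cardinal, and does not exist if
$V=L$, see~\cite{Kanamori}. The next facts concern games only, and may well be known in
descriptive set theory. We prove them in Appendix~\ref{app:sets}.

\begin{proposition}\label{prop:win}
\begin{enumerate}
\item[(a)] The set $\Win$ is $\Pi^1_2$-hard, and so is the set of codes of games in which
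II has no winning strategy.
\item[(b)] If some analytic game is not determined, then $\Win$ is $\Sigma^1_2$-hard.
\item[(c)] If $V=L$, then $\Win$ is $\Sigma^1_3$-hard.
\end{enumerate}
\end{proposition}

This brings us to the answer to the complexity question.

\begin{theorem}[complexity]\label{th:complexity}
Provability in $\MALLinf$ is many-one equivalent to $\Win$. In particular it is
$\Pi^1_2$-hard and belongs to $\Sigma^1_3$. Moreover:
\begin{enumerate}
\item if $0^\sharp$ exists, it is $\Pi^1_2$-complete;
\item if $0^\sharp$ does not exist, it is also $\Sigma^1_2$-hard, and thus not in $\Pi^1_2$;
\item if $V=L$, it is $\Sigma^1_3$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The two reductions are $\Gamma\mapsto\Search(\Gamma)$ and, by Theorem~\ref{th:encoding},
$G\mapsto\Gamma_G$. The set $\Win$ is $\Sigma^1_3$ by its definition. The statement that II
has no winning strategy is $\Pi^1_2$, since it says that every strategy of II admits a play
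in $W$. If $0^\sharp$ exists, this statement defines $\Win$, by Theorem~\ref{th:MH}. The
lower bounds come from Proposition~\ref{prop:win} and Theorem~\ref{th:MH}.
\end{proof}

Both known upper bounds are therefore attained, and the determinacy hypothesis behind the
$\Pi^1_2$ bound is necessary. The complexity of validity, on the other hand, does not
depend on any such hypothesis.

\begin{theorem}[completeness]\label{th:completeness}
Validity in phase semantics is $\Pi^1_2$-complete. Every sequent provable in $\MALLinf$ is
valid, and the converse holds if and only if $0^\sharp$ exists.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:dual}, $\Gamma$ is valid exactly when Adam has no winning strategy in
$\Search(\Gamma)$. This gives soundness and the upper bound. Hardness follows from
Theorem~\ref{th:encoding} and Proposition~\ref{prop:win}(a). If $0^\sharp$ exists, then
$\Search(\Gamma)$ is determined, so a valid $\Gamma$ is provable. Otherwise some analytic
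game $G$ is not determined, and $\Gamma_G$ is valid and unprovable by
Theorem~\ref{th:encoding}.
\end{proof}

In the type system of~\cite{GM}, the parity condition is read on the branches of a
derivation, without reference to threads. One might hope to present $\MALLinf$ in the same
style by annotating its sequents. This is impossible.

\begin{corollary}
Consider a proof system whose proofs are coded by reals, and where ``$\pi$ is a proof of
$\Gamma$'' is a $\Pi^1_1$ relation. Its theorems are neither exactly those of $\MALLinf$,
nor exactly the valid sequents. This applies to countably branching systems with decidable
rules, either wellfounded or equipped with a computable coloring and a parity condition on
branches.
\end{corollary}

\begin{proof}
The set of theorems of such a system is $\Sigma^1_2$, so it is not $\Pi^1_2$-hard.
\end{proof}

\section{Related works}

Linear logic with fixed points was first studied with explicit induction rules, see
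Baelde~\cite{Baelde}. The non-wellfounded system was introduced by Baelde, Doumane and
Saurin~\cite{BDS}, who proved cut elimination and focalization. Lemma~\ref{lem:direct}(a)
is a small instance of focalization, in the tradition of Andreoli~\cite{Andreoli}, and we
prove it only to have the exact statement we need.

The closest works are those of Das, De and Saurin~\cite{DDS22,DDS23}. They encode counter
machines, following Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS}, and they reach
$\Sigma^1_1$-hardness by adding a B\"uchi condition to the machine. Our treatment of
counters belongs to the same line. The new ingredients are the automaton~\eqref{eq:T} and
Lemma~\ref{lem:insertion}. More recently, Das and Pshenitsyn~\cite{DP} located wellfounded
systems with ordinal branching in the hyperarithmetical hierarchy, and Ito and
Tatsuta~\cite{IT} studied the complexity of infinite descent for first-order inductive
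definitions.

Phase semantics was extended to fixed points by De, Jafarrahmani and Saurin~\cite{DJS}, and
to the intuitionistic case by Suzuki, Grellois and Sano~\cite{SGS}. We know of no earlier
completeness or incompleteness theorem for $\MALLinf$ with respect to phase models. Our
proof of Theorem~\ref{th:dual} combines the ordinal signatures of Streett and
Emerson~\cite{SE}, as used in~\cite{NW}, with Okada's construction of a syntactic phase
space~\cite{Okada}.

With Grellois and Melli\`es~\cite{GM} we share the division of labour between a program and
a parity automaton inside linear logic, and the non-idempotent reading of alternation. None
of their theorems is needed in our proofs. Games played on many anonymous copies of one
automaton also appear, for other purposes, in the control of populations~\cite{BDGG}.

\section{Conclusions and perspectives}

Once the copies of a parity automaton can be counted, the thread condition has the full
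strength of an analytic condition. Proof search in a propositional logic then covers all
analytic games, and its completeness theorem is equivalent to the existence of $0^\sharp$.
Our sequents use atoms, and one alternation between $\nu$ and $\mu$. It would be interesting
to know whether either can be avoided. We also leave open the purely set-theoretic question
of whether $\Win$ is $\Sigma^1_3$-complete in every universe without $0^\sharp$.

\appendix

\section{Proof of Theorem~\ref{th:dual}}\label{app:dual}

In this appendix, $A$ and $B$ range over the nodes of the syntax forest of $\Gamma$. A
\emph{signature} $s$ assigns an ordinal to each $\nu$-variable of $\Gamma$.

\subsection{From a countermodel to a strategy}

For a monotone map $f$ on facts, put $f^\alpha=\bigcap_{\beta<\alpha}f(f^\beta)$. This is
the greatest fixed point of $f$ for all large enough $\alpha$. A signature $s$ gives a value
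to each variable, from the outer binders to the inner ones. Let $f$ be the map defined by
$B_X$ as a function of $X$, the outer variables having their values. The value of $X$ is
then the least fixed point of $f$ for a $\mu$-variable, and $f^{s(X)}$ for a
$\nu$-variable. Write $\sem A_s$ for the resulting interpretation. For a $\mu$-variable,
\[
\sem X_s=\sem{\mu X.B_X}_s=\sem{B_X}_s ,
\]
and for a $\nu$-variable and all large enough $\gamma$,
\[
\sem X_s=\bigcap_{\beta<s(X)}\sem{B_X}_{s[X:=\beta]}
\qquad\qquad
\sem{\nu X.B_X}_s=\sem{B_X}_{s[X:=\gamma]} .
\]

Adam attaches a signature to each occurrence of the current sequent, in such a way that the
corresponding list of facts does not hold. Initially any signatures will do. The rules other
than unfolding are sound for arbitrary facts. So after such a rule he finds a premise which
does not hold, with inherited signatures. The unfolding of a $\mu$-variable changes no fact.
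At a binder $\nu X$, he sets $s(X)$ to a large $\gamma$. At a leaf $X$ of type $\nu$, he
strictly decreases $s(X)$. This is possible because $F_1,\dots,F_n$ holds exactly when
$F_2^\perp\cdots F_n^\perp\subseteq F_1$, a property of $F_1$ which is stable under
arbitrary intersections.

Adam is thus never stuck. Suppose that a resulting play has a winning thread, and let $X$
be the variable of greatest color which it unfolds infinitely often. Between two visits to
the binder of $X$, the thread must unfold a variable bound further out, which has a greater
color. So it visits this binder finitely often. Afterwards $s(X)$ never increases along the
thread, and decreases infinitely often. This is a contradiction.

\subsection{From a strategy to a countermodel}\label{app:model}

Let $\tau$ be a winning strategy for Adam. A \emph{position} is a finite play following
$\tau$ and ending at a sequent. Consider the countable forest whose vertices are the pairs
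of a position and an occurrence in its last sequent, and whose edges are the steps of
threads. No infinite path of this forest is a winning thread.

For a $\nu$-variable $X$, write $w\prec_X v$ when there is a path from $v$ to $w$ which
unfolds $X$ at least once and unfolds no variable of greater color. This relation is
wellfounded. Let $r_X(v)<\omega_1$ be its rank function. For an edge from $v$ to $w$ which
unfolds no variable of color greater than $\Omega(X)$, we have
\begin{equation}\label{eq:rank}
r_X(w)\leq r_X(v),\quad\text{with strict inequality if the edge unfolds $X$.}
\end{equation}

\paragraph{The phase space.}
From now on signatures take values below $\omega_1$. Let $\mathcal M$ be the monoid of
finite multisets of pairs $(A,s)$. Call $(A_1,s_1)\cdots(A_n,s_n)$ \emph{refuted} when the
occurrences of some position can be listed as $v_1,\dots,v_n$ so that $v_i$ sits at $A_i$,
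and $r_X(v_i)\leq s_i(X)$ for each $\nu$-variable $X$ bound strictly above $A_i$. Let $\pole$
be the set of multisets which are not refuted. Put
\[
R(A,s)=\{(A,s)\}^\perp\qquad\qquad \sem a=N_a^\perp
\]
where $N_a$ is the set of pairs $(A,s)$ such that $A$ is a leaf $a$. Define an environment
$\rho_s$ by
\[
\rho_s(X)=R(B_X,s)\quad\text{for $\mu$,}\qquad\qquad
\rho_s(X)=\bigcap_{\beta<s(X)}R(B_X,s[X:=\beta])\quad\text{for $\nu$.}
\]
The fact $\rho_s(X)$ depends only on the values of $s$ at $X$ and at the variables bound
above it.

If Eve plays a rule at a position, then $\tau$ provides a premise. By~\eqref{eq:rank}, it
follows that $\pole$ is closed under every rule other than unfolding, with inherited
signatures: if the conclusion were refuted, some premise would be. In particular the
conclusions of the rules without premises belong to $\pole$.

The same argument applies to the unfolding of $X$. The variables bound above $X$ have
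greater colors, so their ranks do not increase. If $X$ is a $\nu$-variable, its own rank
strictly decreases, and we take $\beta$ to be the new rank. This gives, for every leaf $X$
and every binder,
\begin{equation}\label{eq:unfold}
\begin{gathered}
\rho_s(X)\subseteq R(X,s),\qquad\qquad R(B_X,s)\subseteq R(\mu X.B_X,s),\\
\bigcap_{\beta<\omega_1}R(B_X,s[X:=\beta])\subseteq R(\nu X.B_X,s).
\end{gathered}
\end{equation}

\paragraph{The main inclusion.}
We prove by induction on $A$ that, for all $s$,
\begin{equation}\label{eq:okada}
\sem A_{\rho_s}\subseteq R(A,s),\qquad\text{or equivalently}\qquad
(A,s)\in\sem A_{\rho_s}^\perp .
\end{equation}
\begin{itemize}
\item For a leaf $a$ this holds by definition, and for a variable by~\eqref{eq:unfold}.
\item For a leaf $a^\perp$, the axiom gives $N_a\subseteq R(A,s)$, hence
$N_a^{\perp\perp}\subseteq R(A,s)$.
\item For $\otimes$, $\oplus$, $1$ and $0$, the interpretation is defined as some
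$U^{\perp\perp}$. The induction hypothesis and the closure of $\pole$ under the rule give
$U\subseteq R(A,s)$, which suffices since $R(A,s)$ is a fact.
\item For $\with$, $\top$ and $\bot$, the inclusion follows directly from the rule.
\item If $\Delta\in\sem{A\parr B}_{\rho_s}$, then $\Delta\cdot(A,s)(B,s)\in\pole$ by the
second form of~\eqref{eq:okada}. Hence $\Delta\in R(A\parr B,s)$.
\item For $\mu X.B_X$, the induction hypothesis says that $\rho_s(X)=R(B_X,s)$ is a prefixed
point. It contains the least fixed point, and we conclude by~\eqref{eq:unfold}.
\item For $\nu X.B_X$, let $F$ be the greatest fixed point. We show that
$F\subseteq R(B_X,s')$ for $s'=s[X:=\beta]$, by induction on $\beta<\omega_1$. This inner
induction gives $F\subseteq\rho_{s'}(X)$, and $\rho_{s'}$ agrees with $\rho_s$ on the outer
variables. As $F$ is a fixed point, monotonicity yields
$F\subseteq\sem{B_X}_{\rho_{s'}}\subseteq R(B_X,s')$. We conclude by~\eqref{eq:unfold}.
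\end{itemize}
Finally, let $\Gamma=A_1,\dots,A_n$. The multiset $(A_1,s)\cdots(A_n,s)$ is refuted by the
initial position. By~\eqref{eq:okada}, it belongs to
$\sem{A_1}^\perp\cdots\sem{A_n}^\perp$. So we have a countermodel. \qed

\section{Proof of Lemma~\ref{lem:direct}}\label{app:direct}

\paragraph{Part (a).}
Let $\pi$ be a proof of $\Gamma$. Its sequents consist of processes and of negative literals
$a^\perp$. Eve traverses $\pi$ depth first, keeping a current node and a stack of pending
tensor rules. She ensures that the sequent of the actual play consists of
\begin{itemize}
\item the processes of the current node, and
\item for each pending rule, its principal formula $a^\perp\otimes P$ together with the
processes that it sends as side formulas to its right premise.
\end{itemize}
At a tensor rule, she pushes it on the stack and goes to its left premise, without making a
move. This can happen only finitely many times in a row, as the number of processes in the
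current node decreases. At an axiom $\vdash a^\perp,a$, she plays the direct tensor rule on
this atom $a$ and the topmost pending formula. She then pops that rule and goes to its right
premise. She copies every other rule, and follows Adam's choice of premise.

To see that this is well defined, we claim the following. Whenever a given rule is on top of
the stack, the current node has the same negative literals as the left premise of that rule.
When the stack is empty, it has none. A push establishes the claim, and the rules other than
tensor and axiom preserve it. At an axiom there is exactly one negative literal. So the
stack is nonempty, and this literal is the one introduced by the topmost rule, whose
principal formula is thus of the form $a^\perp\otimes P$. That rule must have sent all the
negative literals of its conclusion to its right premise, so the pop preserves the claim
too. Finally, at the rule $\vdash1$ the stack is empty, and the actual sequent is $\vdash1$.

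Eve is therefore never stuck. In an infinite play, the visited nodes form an infinite
subtree of $\pi$, which has an infinite branch by K\"onig's lemma. This branch has a winning
thread. The thread consists of processes, since a literal is never unfolded. Each of its
occurrences belongs to the actual sequent when its node is current, and it waits there
unchanged while a left premise outside the branch is explored. So the actual play has a
thread with the same sequence of unfoldings, and Eve wins.

\paragraph{Part (b).}
Repeat the construction of Appendix~\ref{app:model} with direct plays as positions, and
prove~\eqref{eq:okada} for the nodes which are processes. Only the case of $\otimes$ used
arbitrary tensor rules. The standard identity
$(U^{\perp\perp}V)^{\perp\perp}=(UV)^{\perp\perp}$ gives
\[
\sem{a^\perp\otimes P}_{\rho_s}=(N_a\,\sem P_{\rho_s})^{\perp\perp} .
\]
So it suffices that $N_a\,R(P,s)\subseteq R(a^\perp\otimes P,s)$, and this is the closure of
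$\pole$ under the direct tensor rule. \qed

\section{Analytic games and their winners}\label{app:sets}

\subsection{The Kleene--Brouwer normal form}

The Kleene--Brouwer order on a tree of finite sequences of integers puts $t$ below $t'$ when
$t$ properly extends $t'$, or is smaller at the first place where they differ. It is a
well-order exactly when the tree has no infinite branch.

A $\Sigma^1_1$ set has the form $W=\{x\mid S_x\text{ has an infinite branch}\}$, where $S_x$
is a nonempty tree, and $t\in S_x$ is decidable from $t$ and the first $|t|$ bits of $x$. Fix
a computable bijective enumeration $t_0,t_1,\dots$ of the finite sequences with
$|t_n|\leq n$. To define $<_x$, put first the $n$ with $t_n\notin S_x$, in their natural
order, and then the others, in the Kleene--Brouwer order of the $t_n$. The greatest element
is $0$, and the rank of $n$ in $\{0,\dots,n\}$ is computable from the first $2n$ bits of
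$x$. This gives~\eqref{eq:KB}.

\subsection{Proof of Proposition~\ref{prop:win}}

In each case we construct a game effectively from a statement $\psi$ of the class
considered. Reals are elements of $\{0,1\}^\omega$.

\paragraph{Part (a).}
Write $\psi$ as $\forall y\,(y\in Q)$, with $Q$ in $\Sigma^1_1$. Let I win when the bits
played by II form an element of $Q$. If $\psi$ holds, I wins every play. Otherwise II wins
by playing a counterexample.

\paragraph{Part (b).}
Fix an undetermined analytic game $H$, with orders $<_x$ as in~\eqref{eq:KB}. By the normal
form, a $\Sigma^1_2$ statement $\psi$ reads ``$\prec_w$ is a well-order for some real $w$'',
where $\prec_w$ is a linear order computable from $w$. In the new game the players play $H$,
producing $x$, while I also plays a real $w$. Player~I wins when $<_x$ is not a well-order
or $\prec_w$ embeds in $<_x$. This condition is $\Sigma^1_1$.

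If $\psi$ fails, the second alternative implies the first. A winning strategy for I would
then give one in $H$, so there is none. If $\psi$ holds, choose $w$ such that $\prec_w$ is a
well-order, of type $\beta$. The set of $x$ for which $<_x$ is a well-order of type less than
$\beta$ is Borel. Player~II cannot force $x$ into this set, as that would win $H$. Borel
games are determined~\cite{Martin75}, so I can force $x$ out of it. Doing so while playing
$w$ wins the new game.

\paragraph{Part (c).}
The game below is modelled on the one used for Harrington's theorem~\cite{Harrington}. Write
a $\Sigma^1_3$ statement $\psi$ as ``there is $w$ such that for all $v$, the order
$\prec_{w,v}$ is not a well-order''. Say that $w$ is \emph{defeated at} $\alpha$ when
$L_\alpha$ contains a real $v$ and a strictly increasing map from $\prec_{w,v}$ to the
ordinals. Under $V=L$, every hereditarily countable set is in $L_{\omega_1}$. So $w$ is a
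witness for $\psi$ exactly when it is defeated at no countable $\alpha$.

Player~II plays a relation $y$ on $\mathbb N$, and I plays a sequence of reals
$w_0,w_1,\dots$, coded as a single real. Player~I wins when $y$ is not a well-order, or when
it is a well-order of type $\alpha$ and one of the following holds:
\begin{enumerate}
\item[(i)] every real of $L_\alpha$ is among the $w_i$;
\item[(ii)] $w_0$ belongs to $L_\alpha$ and is not defeated at $\alpha$.
\end{enumerate}
The payoff is $\Sigma^1_1$. Indeed, for a well-order $y$, a code of $L_\alpha$ is uniformly
$\Delta^1_1$ in $y$, and (i) and (ii) are arithmetical in this code and the $w_i$.

Suppose that $\psi$ has a witness $w\in L_\beta$, with $\beta$ countable. Player~I lists the
reals of $L_\beta$, starting with $w_0=w$. This wins by (i) if $\alpha<\beta$, and by (ii)
otherwise.

Suppose now that $\psi$ fails and that I has a winning strategy $\sigma$. By closing off in
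$\omega$ steps, choose a countably infinite $\alpha$ such that $L_\alpha$ contains the Turing
jump $\sigma'$, and every real of $L_\alpha$ is defeated at $\alpha$. Against any well-order
$y$ of type $\alpha$, the strategy must win by (i). Hence $\sigma'$ is computable from
$\sigma$ and $y$, for every such $y$.

We contradict this with Richter's argument~\cite{Richter}. Build a bijection
$g:\mathbb N\to\alpha$ by finite injective initial segments, and let $y$ be the order induced
by $g$. At stage $e$, consider the finite linear orders induced by the extensions of the
current segment. They form a decidable set $D$, because $D$ depends only on the current
finite order and on the sizes of the finitely many gaps left in $\alpha$. Suppose that some
member of $D$, used with $\sigma$ as a partial oracle, makes the $e$-th machine output a
wrong bit of $\sigma'$. In that case, extend the segment accordingly. In the other case, this
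machine cannot compute $\sigma'$ from $\sigma$ and $y$ either, since a search through $D$
would then compute $\sigma'$ from $\sigma$ alone. End the stage by putting the $e$-th element
of a fixed enumeration of $\alpha$ into the range of $g$. The resulting $y$ has type
$\alpha$, and no machine computes $\sigma'$ from $\sigma$ and $y$. \qed

\end{document}
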